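\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\qed{\rule{2mm}{2mm}}

\begin{document}

\title{The Control of the Size of the Simes Test under Nondegenerate Gaussian Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether the Simes test is valid for arbitrarily correlated two-sided normal tests is a long-standing open question. The best available bound that covers all levels and all numbers of tests is $e\alpha$, where $\alpha$ is the nominal level. We show that this constant-factor loss is unnecessary when the correlation matrix is nondegenerate. Given a lower bound $\sigma^2>0$ on the smallest eigenvalue, we construct an explicit function $K_\sigma$ such that the adjusted $p$-values $K_\sigma(P_j)$ satisfy the Simes inequality with constant one. This holds at every level and for every number $m$ of tests, with no other condition on the correlations. The adjustment vanishes in the tail, in the sense that $K_\sigma(t)/t\to1$ whenever $\sigma^2\log(1/t)\to\infty$, and the worst-case size of the adjusted test tends to $\alpha$ whenever $\sigma^2\log m\to\infty$. It follows that the unadjusted test has size at most $K_\sigma(\alpha)$, which is about $0.057$ for $\alpha=0.05$ and $\sigma^2=1/2$. The Hommel and Hochberg procedures, applied to the adjusted $p$-values, strongly control the familywise error rate. The proof rests on a ballot-type inequality for Poisson counts whose means are convex functions of a Gaussian vector. We do not prove the conjectured bound $\alpha$ for the unadjusted test.
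\end{abstract}

\noindent AMS 2000 subject classifications: Primary 62J15; secondary 60E15

\noindent KEY WORDS: Closed testing, Cox process, Gaussian dependence, log-concavity, Simes inequality, total positivity, two-sided tests.

\section{Introduction}

The test of Simes (1986) rejects an intersection of $m$ null hypotheses if, for some $k$, the $k$th smallest $p$-value is at most $k\alpha/m$. Much of current multiple testing practice depends on its validity. It is the local test behind the procedures of Hommel (1988) and Hochberg (1988), and behind widely used confidence bounds for the number of false discoveries (Goeman and Solari, 2011). Its size is also the false discovery rate (FDR) of the Benjamini--Hochberg procedure under the global null. These methods are routinely applied to two-sided tests based on correlated normal statistics, and for such tests the Simes inequality has not been proved.

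The inequality is known for two tests (Samuel-Cahn, 1996) and under positive dependence (Sarkar, 1998; Benjamini and Yekutieli, 2001). However, the absolute values of a normal vector are multivariate totally positive only under a restrictive sign condition on the inverse covariance matrix (Karlin and Rinott, 1981). With no assumption on the dependence, the level has to be divided by $1+1/2+\cdots+1/m$ (Hommel, 1983). Fithian and Lei (2022) obtain a valid procedure by calibration with the full covariance matrix.

Several advances were made in 2026. Dobriban (2026) and Lei (2026) showed that the Benjamini--Hochberg procedure can fail to control the FDR for two-sided normal tests, but their examples need false null hypotheses. Under the global null, Zhang (2026) proved the Simes inequality for each fixed $m$ at levels below an unspecified cutoff depending on $m$, and, with computer assistance, for $m=3$ near the level $0.05$. Zhang also proved it for all large $m$ when the correlation graph has bounded or very slowly growing degree, or when the statistics form independent blocks of size of order $\log\log m$. The work closest to ours is that of Wei (2026), who proved that the size is at most $e\alpha$ for every $m$, $\alpha$ and correlation matrix, and left open whether $e$ can be reduced to one. For a large family with dense correlations of both signs, these results guarantee only a size of $0.136$ at the nominal level $0.05$.

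Our aim is to remove the factor $e$ while keeping a guarantee that holds at every level and in every dimension. We assume only that each statistic contains some independent noise, that is, $\Sigma-D$ is positive semidefinite for a diagonal matrix $D$ with positive diagonal. Every nonsingular correlation matrix $\Sigma$ has this property, and it places no restriction on the signs, the sparsity or the large eigenvalues. We show that the Simes inequality then holds with constant one after an explicit adjustment of each $p$-value. The adjustment depends on $\Sigma$ only through $D$ and is asymptotically negligible for small $p$-values. We also obtain an explicit bound on the size of the unadjusted test. These results stop short of the full conjecture: the bound for the unadjusted test exceeds $\alpha$, and matrices admitting no such $D$ are not covered.

The difficulty is that the acceptance region of the Simes test is not convex. Wei (2026) replaces each indicator of rejection by a convex function, and then combines summation by parts with Pr\'ekopa's theorem. The replacement is what costs the factor $e$. We use the same combination, but reach log-concavity by a different route. Conditionally on the correlated part of the statistics, we regard each $p$-value as the first point of a Poisson process. The means of the resulting counts are convex in the correlated part, and the probability that they stay below a boundary is log-concave. The only loss comes from the later points of these processes, which are rare at small levels.

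Section 2 introduces the model and the adjustment. Section 3 proves a Simes inequality for doubly stochastic Poisson counts, and Section 4 applies it to normal tests. Numerical values appear in Section 5 and open questions in Section 6. The lemmas are proved in the Appendix.

\section{Preliminaries}

Let $Z\sim N_m(0,\Sigma)$, where $\Sigma$ is a correlation matrix, and let $P_j=2\Phi(-|Z_j|)$, $j=1,\ldots,m$, with ordered values $P_{(1)}\le\cdots\le P_{(m)}$. Here $\Phi$ and $\phi$ are the standard normal distribution function and density. We write $z_t=\Phi^{-1}(1-t/2)$, so that $P_j\le t$ if and only if $|Z_j|\ge z_t$.

\begin{definition} \emph{(Simes test)}
The Simes test at level $\alpha\in(0,1)$ rejects if $P_{(k)}\le k\alpha/m$ for some $k=1,\ldots,m$.
\end{definition}

For independent uniform $p$-values its size is exactly $\alpha$ (Simes, 1986). Our assumption on the dependence is that, for some $\sigma_1,\ldots,\sigma_m\in(0,1]$,
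\begin{equation}\label{ASSUMPTION}
\Sigma-\mathrm{diag}(\sigma_1^2,\ldots,\sigma_m^2)\ \text{ is positive semidefinite.}
\end{equation}
Equivalently, we may write
\begin{equation}\label{DECOMP}
Z_j=Y_j+\sigma_j\xi_j,\qquad j=1,\ldots,m,
\end{equation}
where $Y$ is a centered, possibly singular, normal vector and the $\xi_j$ are independent $N(0,1)$ variables, independent of $Y$. One can always take each $\sigma_j^2$ to be any positive lower bound on the smallest eigenvalue $\lambda_{\min}(\Sigma)$. In a factor model with any number of factors, one can take the residual variances.

For $\sigma\in(0,1]$, $x>0$ and $y\in\mathbb R$, let
\[
F_\sigma(x,y)=\Phi\Big(\frac{x-y}{\sigma}\Big)-\Phi\Big(\frac{-x-y}{\sigma}\Big),\qquad h_\sigma(x,y)=-\log F_\sigma(x,y).
\]
Thus $F_{\sigma_j}(\cdot,y)$ is the conditional distribution function of $|Z_j|$ given $Y_j=y$.

\begin{definition} \emph{(Adjusted $p$-values)}
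For $0<t<1$ and $G\sim N(0,1)$, let
\[
K_\sigma(t)=E\Big\{h_\sigma\big(z_t,\sqrt{1-\sigma^2}\,G\big)\Big\},\qquad \kappa_\sigma(t)=\frac{K_\sigma(t)}{t}.
\]
The adjusted $p$-values are $Q_j=K_{\sigma_j}(P_j)$, $j=1,\ldots,m$. The adjusted Simes test is the Simes test applied to $Q_1,\ldots,Q_m$.
\end{definition}

If $-\log F_\sigma$ were replaced by $1-F_\sigma$ in this definition, the expectation would be exactly $t$. The next lemma, proved in the Appendix, shows that the difference is small.

\begin{lemma}\label{LEMMA_K}
Let $\sigma\in(0,1]$.
\begin{itemize}
\item[(i)] $K_\sigma$ is a convex, strictly increasing bijection from $(0,1)$ onto $(0,\infty)$. The function $\kappa_\sigma$ is nondecreasing and at least one.
\item[(ii)] If $z_t\ge1$ and $s=\sigma z_t$, then
\begin{equation}\label{KAPPA_BOUND}
\kappa_\sigma(t)\le1+\Big(\frac{11}{s}+\frac{5}{s^2}\Big)\exp\Big\{-\frac{s^2}{2(2-\sigma^2)}\Big\}.
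\end{equation}
\end{itemize}
\end{lemma}

Since $z_t^2\sim2\log(1/t)$ as $t\to0$, part (ii) shows that $\kappa_\sigma(t)\to1$ whenever $\sigma^2\log(1/t)\to\infty$. For fixed $\sigma$ it gives $\kappa_\sigma(t)=1+O(t^{\sigma^2/(2-\sigma^2)})$.

We use the following theorem of Pr\'ekopa (1973). If $g:\mathbb R^a\times\mathbb R^b\to[0,\infty)$ is log-concave and $\int g(x,y)\,dy$ is finite for every $x$, then this integral is a log-concave function of $x$. We also use that an even log-concave function on $\mathbb R$ is nonincreasing on $[0,\infty)$.

\section{A Simes Inequality for Poisson Counts}

For a Poisson process of constant rate $\alpha<1$, the ballot theorem says that the count reaches $k$ by time $k$, for some $k\ge1$, with probability $\alpha$ (Tak\'acs, 1967). In this section we extend the upper bound to random intensities driven by a Gaussian vector.

Let $Y=(Y_1,\ldots,Y_m)$ be a centered normal vector with any covariance matrix, and let $w_1,\ldots,w_m>0$. Suppose that functions $\lambda_{jk}:\mathbb R\to(0,\infty)$, for $j=1,\ldots,m$ and $k=1,\ldots,n$, satisfy the following conditions.
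\begin{itemize}
\item[(C1)] Each $\lambda_{jk}$ is even and convex, and $\lambda_{jk}\le\lambda_{j,k+1}$ for $k<n$.
\item[(C2)] For $k<n$, the ratio $\lambda_{jk}/\lambda_{j,k+1}$ is nondecreasing on $[0,\infty)$.
\item[(C3)] $E\{\lambda_{jk}(Y_j)\}=kw_j$.
\end{itemize}
Let $\Pi$ be a Poisson counting process of unit rate, independent of $Y$, and put
\[
\Lambda_k(y)=\sum_{j=1}^m\lambda_{jk}(y_j),\qquad N_k=\Pi\{\Lambda_k(Y)\},\qquad k=1,\ldots,n.
\]

\begin{theorem}\label{THM_COX}
Under (C1)--(C3),
\[
\Pr(N_k\ge k\text{ for some }k=1,\ldots,n)\le\sum_{j=1}^m w_j.
\]
\end{theorem}

The proof uses two lemmas, both proved in the Appendix. Define
\[
R=\max\{k\le n:N_k\ge k\},\qquad R^+=\max\{k\le n:N_k\ge k-1\},
\]
with $R=0$ if the first set is empty. Note that $R^+\ge1$. For $k=0,\ldots,n$, let $U_k(y)=\Pr(R^+\le k\mid Y=y)$, so that $U_0=0$ and $U_n=1$. The first lemma is a Poisson form of the familiar leave-one-out identity for step-up procedures.

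\begin{lemma}\label{LEMMA_LOO}
For $k=1,\ldots,n$,
\[
\Pr(R=k\mid Y)\le\frac{\Lambda_k(Y)}{k}\{U_k(Y)-U_{k-1}(Y)\}.
\]
\end{lemma}

\begin{lemma}\label{LEMMA_LOGCONCAVE}
For $k=1,\ldots,n-1$, the function $U_k$ is even and log-concave on $\mathbb R^m$. Consequently, for each $j$ there is a nonincreasing function $u_{jk}$ on $[0,\infty)$ such that $E\{U_k(Y)\mid Y_j\}=u_{jk}(|Y_j|)$ almost surely.
\end{lemma}

Proof of Theorem \ref{THM_COX}. Put $A_{jk}=\lambda_{jk}(Y_j)/k$, so that $E(A_{jk})=w_j$ by (C3). By Lemma \ref{LEMMA_LOO}, summation by parts and Lemma \ref{LEMMA_LOGCONCAVE},
\begin{align}
\Pr(R\ge1)&\le\sum_{j=1}^m\sum_{k=1}^nE\big[A_{jk}\{U_k(Y)-U_{k-1}(Y)\}\big]\nonumber\\
&=\sum_{j=1}^mE(A_{jn})+\sum_{j=1}^m\sum_{k=1}^{n-1}E\big\{(A_{jk}-A_{j,k+1})U_k(Y)\big\}\nonumber\\
&=\sum_{j=1}^mw_j+\sum_{j=1}^m\sum_{k=1}^{n-1}E\big\{(A_{jk}-A_{j,k+1})u_{jk}(|Y_j|)\big\}.\label{PARTS}
\end{align}
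The first equality uses $U_0=0$ and $U_n=1$.

Fix $j$ and $k<n$. Let $E^*$ denote expectation under the probability measure with density $A_{j,k+1}/w_j$, and let $L=A_{jk}/A_{j,k+1}$. Then $E^*(L)=1$, and the corresponding term of the double sum in (\ref{PARTS}) equals
\[
w_jE^*\{(L-1)u_{jk}(|Y_j|)\}=w_j\,\mathrm{Cov}^*\{L,u_{jk}(|Y_j|)\}.
\]
By (C1) and (C2), $L$ is a nondecreasing function of $|Y_j|$, while $u_{jk}$ is nonincreasing. The covariance is therefore nonpositive, and the theorem follows. \qed

\begin{remark}\rm
The constant cannot be improved. If $Y=0$ and $\sum_jw_j<1$, the probability tends to $\sum_jw_j$ as $n\to\infty$, by the ballot theorem.
\end{remark}

\begin{remark}\rm
The summation by parts in (\ref{PARTS}) is the standard step in proofs under positive regression dependence (Benjamini and Yekutieli, 2001; Sarkar, 2002). The use of Pr\'ekopa's theorem to fix the sign of the remainder terms is due to Wei (2026), who applies it to indicators of symmetric convex sets. The new point is the first assertion of Lemma \ref{LEMMA_LOGCONCAVE}. It makes the argument available for integer-valued counts and the Simes boundary itself.
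\end{remark}

\section{Simes Tests under Gaussian Dependence}

We now apply Theorem \ref{THM_COX}, first to the adjusted $p$-values and then to the original ones.

\subsection{The adjusted test}

The following is our main result. It is stated with weights, which are needed in Section 4.2.

\begin{theorem}\label{THM_MAIN}
Assume (\ref{ASSUMPTION}). For any $w_1,\ldots,w_m>0$,
\begin{equation}\label{WEIGHTED}
\Pr\Big(\sum_{j=1}^m1_{\{Q_j\le kw_j\}}\ge k\text{ for some }k=1,\ldots,m\Big)\le\sum_{j=1}^mw_j.
\end{equation}
In particular, for every $m$ and every $\alpha\in(0,1)$, the adjusted Simes test has size at most $\alpha$.
\end{theorem}

Conditions (C1) and (C2) will be supplied by the next lemma, proved in the Appendix.

\begin{lemma}\label{LEMMA_HAZARD}
Let $\sigma\in(0,1]$.
\begin{itemize}
\item[(i)] For each $x>0$, the function $h_\sigma(x,\cdot)$ is positive, even and convex.
\item[(ii)] For $x>x'>0$, the ratio $h_\sigma(x,y)/h_\sigma(x',y)$ is nondecreasing in $y\ge0$.
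\end{itemize}
\end{lemma}

Proof of Theorem \ref{THM_MAIN}. Write $Z$ as in (\ref{DECOMP}), so that $Y_j\sim N(0,1-\sigma_j^2)$. By Lemma \ref{LEMMA_K}(i), there is a unique $t_{jk}\in(0,1)$ with $K_{\sigma_j}(t_{jk})=kw_j$, and $t_{jk}$ increases with $k$. Put
\[
x_{jk}=z_{t_{jk}},\qquad \lambda_{jk}(y)=h_{\sigma_j}(x_{jk},y),\qquad j,k=1,\ldots,m.
\]
Then $x_{jk}$ decreases with $k$, and $h_{\sigma_j}$ is strictly decreasing in its first argument. Hence (C1) and (C2), with $n=m$, follow from Lemma \ref{LEMMA_HAZARD}. Condition (C3) holds by the definition of $K_{\sigma_j}$.

Given $Y$, the variables $|Z_j|$ are independent, with continuous distribution functions $F_{\sigma_j}(\cdot,Y_j)$. Therefore the variables
\[
T_j=h_{\sigma_j}(|Z_j|,Y_j),\qquad j=1,\ldots,m,
\]
are independent standard exponentials, independent of $Y$. Moreover,
\[
Q_j\le kw_j\iff|Z_j|\ge x_{jk}\iff T_j\le\lambda_{jk}(Y_j).
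\]
On an enlarged probability space, append independent exponential waiting times to each $T_j$. This produces independent unit-rate Poisson processes $\Pi_1,\ldots,\Pi_m$, independent of $Y$, such that $T_j$ is the first point of $\Pi_j$. For all $k$ simultaneously,
\[
\sum_{j=1}^m1_{\{Q_j\le kw_j\}}\le\sum_{j=1}^m\Pi_j\{\lambda_{jk}(Y_j)\}.
\]
Given $Y$, the sequence on the right has independent Poisson increments, and its $k$th term has mean $\Lambda_k(Y)$. It therefore has the same joint distribution as $(N_1,\ldots,N_m)$, and (\ref{WEIGHTED}) follows from Theorem \ref{THM_COX}. The choice $w_j=\alpha/m$ gives the last assertion. \qed

\vskip 8pt

The next result shows that the adjusted test asymptotically uses its whole level, even when the lower bound on the eigenvalues tends to zero. Let $s_m(\alpha,\sigma)$ be the supremum of the size of the adjusted test with $\sigma_1=\cdots=\sigma_m=\sigma$, taken over all correlation matrices with $\lambda_{\min}(\Sigma)\ge\sigma^2$.

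\begin{theorem}\label{THM_SHARP}
Let $\omega=\alpha e^{1-\alpha}$, which is less than one. For every $\ell=1,\ldots,m$,
\[
\frac{\alpha}{\kappa_\sigma(\ell\alpha/m)}-\frac{\omega^{\ell+1}}{1-\omega}\le s_m(\alpha,\sigma)\le\alpha.
\]
Consequently, for fixed $\alpha$, $s_m(\alpha,\sigma)\to\alpha$ as $m\to\infty$ along any sequence $\sigma=\sigma(m)$ with $\sigma^2\log m\to\infty$.
\end{theorem}

Proof. The upper bound is Theorem \ref{THM_MAIN}. For the lower bound, take $\Sigma$ to be the identity and let $\beta=\alpha/\kappa_\sigma(\ell\alpha/m)\le\alpha$. For $k\le\ell$, the monotonicity of $\kappa_\sigma$ gives $K_\sigma(k\beta/m)\le k\alpha/m$. Hence the adjusted test rejects whenever $P_{(k)}\le k\beta/m$ for some $k\le\ell$.

By independence, the probability that $P_{(k)}\le k\beta/m$ for some $k\le m$ is exactly $\beta$. The number of $p$-values not exceeding $k\beta/m$ is binomial with mean $k\beta$, so Chernoff's bound gives
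\[
\Pr(P_{(k)}\le k\beta/m)\le(\beta e^{1-\beta})^k\le\omega^k.
\]
Subtracting these probabilities for $k>\ell$ proves the lower bound. For the limit, take $\ell=\lceil\log m\rceil$. Then $z_{\ell\alpha/m}^2\sim2\log m$, so $\kappa_\sigma(\ell\alpha/m)\to1$ by (\ref{KAPPA_BOUND}). \qed

\begin{remark}\rm
Suppose that $\sigma^2\log m\to\infty$. Applying Theorem \ref{THM_SHARP} at a larger level shows that the critical values of the adjusted test cannot be multiplied by any constant greater than one. On the original scale they are $K_\sigma^{-1}(k\alpha/m)=\{1-o(1)\}k\alpha/m$, uniformly over $k\le m^{1-\epsilon}$ for any fixed $\epsilon>0$. The critical values justified by the bound of Wei (2026) are $k\alpha/(em)$.
\end{remark}

\subsection{The unadjusted test}

\begin{theorem}\label{THM_UNADJUSTED}
Assume (\ref{ASSUMPTION}). For every $\alpha\in(0,1)$ and $\ell=1,\ldots,m$,
\[
\Pr(P_{(k)}\le k\alpha/m\text{ for some }k\le\ell)\le\frac{\alpha}{m}\sum_{j=1}^m\kappa_{\sigma_j}(\ell\alpha/m).
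\]
In particular, if $\lambda_{\min}(\Sigma)\ge\sigma^2>0$, the size of the Simes test is at most $K_\sigma(\alpha)$ for every $m$.
\end{theorem}

Proof. Put $w_j=(\alpha/m)\kappa_{\sigma_j}(\ell\alpha/m)$. If $k\le\ell$ and $P_j\le k\alpha/m$, then Lemma \ref{LEMMA_K}(i) gives
\[
Q_j\le K_{\sigma_j}(k\alpha/m)=\frac{k\alpha}{m}\,\kappa_{\sigma_j}(k\alpha/m)\le kw_j.
\]
The event in question is therefore contained in the event in (\ref{WEIGHTED}). The last assertion is the case $\ell=m$ and $\sigma_j=\sigma$. \qed

\subsection{Closed testing}

Now let $X\sim N_m(\theta,\Sigma)$, and consider the hypotheses $H_j:\theta_j=0$ with $p$-values $P_j=2\Phi(-|X_j|)$. Let $I_0$ be the set of indices of the true null hypotheses. The adjusted $p$-value $Q_j$ does not depend on which intersection is being tested, so it can be passed directly to the usual algorithms, after truncation at one.

\begin{corollary}\label{COR_CLOSED}
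Assume (\ref{ASSUMPTION}), and let $\theta$ be arbitrary.
\begin{itemize}
\item[(i)] The Hommel and Hochberg procedures applied to $Q_1,\ldots,Q_m$ control the familywise error rate at level $\alpha$.
\item[(ii)] With probability at least $1-\alpha$, simultaneously for all $S\subseteq\{1,\ldots,m\}$,
\[
|S\cap I_0|\le\min_{1\le k\le m}\Big\{k-1+\sum_{j\in S}1_{\{Q_j>k\alpha/m\}}\Big\}.
\]
\end{itemize}
\end{corollary}

Proof. We may assume that $I_0$ is nonempty. Condition (\ref{ASSUMPTION}) passes to principal submatrices. By Theorem \ref{THM_MAIN}, with probability at least $1-\alpha$ the adjusted Simes test does not reject the intersection of the true null hypotheses. We work on this event.

Hommel's procedure is the closed testing procedure with Simes local tests, so it rejects no true null hypothesis. Every rejection by Hochberg's procedure is also a rejection by Hommel's (Hommel, 1989). This proves (i). Since $|I_0|\le m$, at most $k-1$ true null hypotheses have $Q_j\le k\alpha/m$, for each $k$. This proves (ii). \qed

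\section{Numerical Values}

Table \ref{TABLE_KAPPA} gives approximate values of $\kappa_\sigma(t)$. They were obtained by applying the trapezoidal rule to the one-dimensional integral
\[
K_\sigma(t)-t=E\{-\log F-(1-F)\},\qquad F=F_\sigma\big(z_t,\sqrt{1-\sigma^2}\,G\big).
\]
They are illustrative, and no proof relies on them.

\begin{table}[h]
\centering
\caption{Approximate Values of the Adjustment Factor $\kappa_\sigma(t)$}\label{TABLE_KAPPA}
\vspace{5pt}
\begin{tabular}{|c|c|c|c|}
\hline
 & $t=0.05$ & $t=10^{-3}$ & $t=10^{-5}$\\ \hline\hline
$\sigma^2=0.75$ & 1.05 & 1.00 & 1.00\\ \hline
$\sigma^2=0.50$ & 1.13 & 1.02 & 1.00\\ \hline
$\sigma^2=0.25$ & 1.43 & 1.14 & 1.05\\ \hline
$\sigma^2=0.10$ & 2.33 & 1.59 & 1.31\\ \hline
\end{tabular}
\end{table}

The first column bounds the inflation of the unadjusted test at the level $0.05$. For any number of tests, its size is at most about $0.052$, $0.057$ and $0.071$ when the smallest eigenvalue is at least $0.75$, $0.5$ and $0.25$, respectively. The bound of Wei (2026) is $0.136$ in all three cases. That bound remains the better one when $\sigma^2$ is well below $0.1$.

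The other columns show the cost of exact validity. With $m=5000$ and $\alpha=0.05$, the values $t=10^{-5}$ and $t=10^{-3}$ are the first and the hundredth Simes critical values. For $\sigma^2=0.5$, the adjustment lowers the first hundred critical values by at most about $2\%$. In comparison, Wei's bound requires dividing them by $2.72$, and Hommel's bound by $9.09$.

\section{Concluding Remarks}

For nondegenerate Gaussian statistics, the Simes test can be made exactly valid at all levels and in all dimensions without a constant-factor loss at the leading ranks. Only a lower bound on the smallest eigenvalue is required.

The original conjecture remains open, and two features of the argument prevent it from reaching the bound $\alpha$. First, the Poisson comparison counts extra points even under independence, where $K_1(\alpha)=-\log(1-\alpha)$. Second, it needs independent noise in every coordinate, which excludes repeated statistics and the family of all pairwise comparisons.

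Our results concern the Simes event for the true null hypotheses. They do not show that the Benjamini--Hochberg procedure applied to the adjusted $p$-values controls the FDR when some null hypotheses are false. Nonzero means destroy the symmetry used in Lemma \ref{LEMMA_LOGCONCAVE}. Extending the adjustment to Studentized statistics is another open question.

\section*{Appendix}

\subsection*{A.1\quad Proof of Lemma \ref{LEMMA_LOO}}

We condition on $Y$ throughout. For $k<n$, let $B_k$ be the event that $N_l-N_k\le l-k-1$ for all $l=k+1,\ldots,n$. If $R=k$, then $k\le N_k\le N_{k+1}\le k$, so $N_k=k$. Similarly, $R^+=k$ forces $N_k=k-1$. Hence
\[
\{R=k\}=\{N_k=k\}\cap B_k,\qquad\{R^+=k\}=\{N_k=k-1\}\cap B_k.
\]
The event $B_k$ is conditionally independent of $N_k$, and the Poisson distribution satisfies
\begin{equation}\label{POISSON}
\Pr(N_k=i\mid Y)=\frac{\Lambda_k(Y)}{i}\Pr(N_k=i-1\mid Y),\qquad i\ge1.
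\end{equation}
Taking $i=k$ proves the assertion, with equality, for $k<n$.

For $k=n$, we have $\{R=n\}=\{N_n\ge n\}$ and $\{R^+=n\}=\{N_n\ge n-1\}$. Summing (\ref{POISSON}) over $i\ge n$ and using $1/i\le1/n$ completes the proof. \qed

\subsection*{A.2\quad Proof of Lemma \ref{LEMMA_LOGCONCAVE}}

Let $S_1<S_2<\cdots$ be the points of $\Pi$. For $l\ge2$, we have $N_l\le l-2$ if and only if $S_{l-1}>\Lambda_l(Y)$. Thus, for $1\le k<n$,
\[
U_k(y)=\int_{\mathbb R^{n-1}}e^{-s_{n-1}}\,1_{\{0<s_1<\cdots<s_{n-1}\}}\prod_{l=k+1}^n1_{\{s_{l-1}>\Lambda_l(y)\}}\,ds.
\]
Each $\Lambda_l$ is convex by (C1), so each indicator is that of a convex set in $(s,y)$. The integrand is therefore log-concave in $(s,y)$, and $U_k$ is log-concave by Pr\'ekopa's theorem. It is even because each $\Lambda_l$ is even.

If $Y_j$ has variance zero, the second assertion is trivial. Otherwise we can write $Y=bY_j+MW$ for a vector $b$, a matrix $M$ and a standard normal vector $W$ independent of $Y_j$. Let $\varphi$ be the density of $W$. A version of $E\{U_k(Y)\mid Y_j=v\}$ is
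\[
\int U_k(bv+Mw)\varphi(w)\,dw.
\]
This function of $v$ is log-concave by Pr\'ekopa's theorem, and it is even by the substitution $w\mapsto-w$. It is therefore a nonincreasing function of $|v|$. \qed

\subsection*{A.3\quad Proof of Lemma \ref{LEMMA_HAZARD}}

Since $h_\sigma(x,y)=h_1(x/\sigma,y/\sigma)$, we may take $\sigma=1$ and omit the subscript. We have $F(x,y)=\int1_{\{|u|<x\}}\phi(u-y)\,du$. This function is even in $y$, takes values in $(0,1)$, and is log-concave in $y$ by Pr\'ekopa's theorem. This proves (i).

For (ii), let $x>0$ and $y\ge0$, and put
\[
f=\partial_xF=2\phi(x)e^{-y^2/2}\cosh(xy),\qquad r=f/F,\qquad \tau=\tanh(xy).
\]
Let $\mu$ and $v$ be the mean and variance of a $N(y,1)$ variable conditioned to lie in $(-x,x)$. Then $v\ge0$, and $\mu\ge0$ because $\phi(u-y)\ge\phi(u+y)$ for $u\ge0$. Differentiating under the integral sign, and also using $\partial_yF=\phi(x+y)-\phi(x-y)=-f\tau$, gives
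\begin{equation}\label{MOMENTS}
\partial_y\log F=\mu-y=-r\tau,\qquad\partial_y\mu=v.
\end{equation}
It follows that
\[
g:=\partial_y\log r=(x+r)\tau-y.
\]
Differentiating $\mu=y-r\tau$ with respect to $y$ yields
\[
v=1-r\tau\{(x+r)\tau-y\}-rx(1-\tau^2).
\]
Since $\partial_xr=r(y\tau-x-r)$, we also have
\[
\partial_xg=\tau+r\tau(y\tau-x-r)+(x+r)y(1-\tau^2).
\]
Combining the last two displays,
\[
\partial_xg-\tau v=(1-\tau^2)(xy+ry-r^2\tau)=(1-\tau^2)(xy+r\mu).
\]
Hence $\partial_x\partial_y\log r=\partial_xg\ge0$. In other words, $r$ is totally positive of order two:
\begin{equation}\label{TP2}
r(u,y')\,r(u',y)\ge r(u,y)\,r(u',y')\qquad\text{for }u\ge u'>0,\quad y'\ge y\ge0.
\end{equation}

Now $h(x,y)=\int_x^\infty r(u,y)\,du$. For $x>x'$, put $a(y)=h(x,y)$ and $b(y)=\int_{x'}^xr(u',y)\,du'$. Integrating (\ref{TP2}) over $u>x$ and $x'<u'<x$ gives $a(y')b(y)\ge a(y)b(y')$. Thus $h(x,y)/h(x',y)=a(y)/\{a(y)+b(y)\}$ is nondecreasing in $y\ge0$. \qed

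\subsection*{A.4\quad Proof of Lemma \ref{LEMMA_K}}

Put $\rho=1-\sigma^2$. Let $Y_0\sim N(0,\rho)$ and $Z_0=Y_0+\sigma\xi$, with $\xi\sim N(0,1)$ independent of $Y_0$.

Proof of (i). By (\ref{MOMENTS}), $\partial_y^2h_1=1-v\le1$. Since $h_\sigma$ is even in $y$, this gives $h_\sigma(x,y)\le h_\sigma(x,0)+y^2/(2\sigma^2)$, so $K_\sigma(t)$ is finite. By monotone convergence, $K_\sigma(t)\to\infty$ as $t\to1$.

The conditional density of $|Z_0|$ given $Y_0$ is $\partial_xF_\sigma(x,Y_0)$, and its marginal density is $2\phi(x)$. By Tonelli's theorem and symmetry,
\begin{equation}\label{K_INTEGRAL}
K_\sigma(t)=\int_{z_t}^\infty E\Big\{\frac{\partial_xF_\sigma(x,Y_0)}{F_\sigma(x,Y_0)}\Big\}dx=\int_{z_t}^\infty2\phi(x)B(x)\,dx=\int_0^tB(z_u)\,du,
\end{equation}
where $B(x)=E\{1/F_\sigma(x,Y_0)\mid Z_0=x\}\ge1$. Given $Z_0=x$, the variable $Y_0$ is distributed as $\rho x+\sigma\sqrt\rho\,G$, and
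\[
F_\sigma(x,\rho x+\sigma\sqrt\rho\,G)=\Phi(\sigma x-\sqrt\rho\,G)-\Phi\Big(-\frac{(1+\rho)x}{\sigma}-\sqrt\rho\,G\Big).
\]
The right side increases with $x$, so $B$ is nonincreasing. The last integrand in (\ref{K_INTEGRAL}) is therefore nondecreasing in $u$ and at least one. This proves (i), and also shows that $\kappa_\sigma(t)\le B(z_t)$.

Proof of (ii). Let $x=z_t\ge1$, and define the decreasing function $\psi(a)=\Phi(-a)/\Phi(a)$. For any $y$, put $a=(x-|y|)/\sigma\le x/\sigma$. Then
\[
1-F_\sigma(x,y)\le2\Phi(-a),\qquad F_\sigma(x,y)=\Phi(a)-\Phi(a-2x/\sigma).
\]
Since $\Phi$ is log-concave, the ratio $\Phi(a-2x/\sigma)/\Phi(a)$ increases with $a$. It is therefore at most $\psi(x/\sigma)\le\psi(1)<1/5$, and
\[
\frac1{F_\sigma(x,y)}-1\le\frac52\psi(a)\le\frac52\Big\{\psi\Big(\frac{x-y}\sigma\Big)+\psi\Big(\frac{x+y}\sigma\Big)\Big\}.
\]
Given $Z_0=x$, the variable $(x-Y_0)/\sigma$ has the $N(s,\rho)$ distribution, where $s=\sigma x$. The variable $(x+Y_0)/\sigma$ is normal with the same variance and a mean at least as large. Hence
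\begin{equation}\label{B_BOUND}
B(x)-1\le5E\{\psi(V)\},\qquad V\sim N(s,\rho).
\end{equation}

On $\{V\ge0\}$ we have $\psi(V)\le2\Phi(-V)$. Using $\Phi(-u)\le\phi(u)/u$ and $1+\rho\le2$,
\[
E\{\psi(V)1_{\{V\ge0\}}\}\le2\Phi\Big(-\frac{s}{\sqrt{1+\rho}}\Big)\le\frac{2}{\sqrt\pi\,s}\,e^{-s^2/\{2(1+\rho)\}}.
\]
The event $\{V<0\}$ is empty if $\rho=0$, so suppose $\rho>0$. For $u\ge0$, the inequality $\phi(u)/\Phi(-u)\le(u+\sqrt{u^2+4})/2$ of Birnbaum (1942) gives $\psi(-u)\le(u+1)/\phi(u)$. The density of $V$ at $-u$ is at most $\rho^{-1/2}\phi(u)e^{-su/\rho-s^2/(2\rho)}$. Thus
\[
E\{\psi(V)1_{\{V<0\}}\}\le\frac{e^{-s^2/(2\rho)}}{\sqrt\rho}\int_0^\infty(u+1)e^{-su/\rho}\,du\le\Big(\frac1s+\frac1{s^2}\Big)e^{-s^2/\{2(1+\rho)\}}.
\]
Substituting these two bounds in (\ref{B_BOUND}), and noting that $5(1+2/\sqrt\pi)<11$ and $1+\rho=2-\sigma^2$, gives (\ref{KAPPA_BOUND}). \qed

\section*{References}
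\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

Birnbaum, Z. W. (1942). An inequality for Mill's ratio. \emph{Ann. Math. Statist.} 13, 245--246.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.

Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statist. Sci.} 26, 584--597.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 75, 800--802.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical J.} 25, 423--430.

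Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. \emph{Biometrika} 75, 383--386.

Hommel, G. (1989). A comparison of two modified Bonferroni procedures. \emph{Biometrika} 76, 624--625.

Karlin, S. and Rinott, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. \emph{Ann. Statist.} 9, 1035--1049.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.

Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? \emph{Biometrika} 83, 928--933.

Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26, 494--504.

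Sarkar, S. K. (2002). Some results on false discovery rate in stepwise multiple testing procedures. \emph{Ann. Statist.} 30, 239--257.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 73, 751--754.

Tak\'acs, L. (1967). \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, New York.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\endgroup

\end{document}
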